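\documentclass[draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\snr}{{\sf snr}}
\newcommand{\mmse}{{\sf mmse}}
\newcommand{\tr}{{\sf tr}}
\newcommand{\diag}{{\sf diag}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\MI}{{\sf I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
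\newcommand{\z}{\mathbf{z}}

\begin{document}

\title{Fading Coherent Channels with Arbitrary Inputs:\\ The Best and the Worst Linear Precoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest rate that linear precoding can obtain from a given constellation over a fading coherent channel whose transmitter knows only the fading law. For one transmit antenna, or for identically distributed parallel subchannels, with independent or positively dependent gains $\lambda$, the supremum over all square precoders of all lengths is $\inf_{0<D\le1}\{\psi(D)+\E\log(1+D\lambda)\}$ per dimension. Here $\psi$ is an explicit transform of the mutual information of the constellation on the scalar Gaussian channel. The formula holds for every constellation and every signal-to-noise ratio (SNR). Its converse follows from a non-asymptotic inequality valid for all inputs, including coded ones. We also identify the worst unitary precoder: on every channel matrix, i.i.d.\ inputs carry at least the sum of the scalar mutual informations at the channel eigenvalues. This proves the conjecture that single-carrier modulation never has a lower rate than OFDM. For the multiple-antenna i.i.d.\ Rayleigh channel we obtain the optimal rate per antenna in the large-system limit, the optimal high-SNR exponent for all antenna numbers, and the exact optimum over rate-one linear space-time codes for two transmit antennas and one receive antenna.
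\end{abstract}

\section{Introduction}

With a white Gaussian input and channel knowledge at the receiver, a fading channel with $n_t$ transmit antennas supports the rate~\cite{Telatar}
\begin{equation}
C_G(\snr)=\E\log\det\Big(\Id+\frac{\snr}{n_t}\HH^\dag\HH\Big). \label{telatar}
\end{equation}
This rate depends only on the eigenvalues of $\HH^\dag\HH$, and rotating the input across antennas, time or frequency leaves it unchanged. Both properties are lost when the symbols come from a PSK or QAM constellation. The rotation then matters, and the rate has no closed form.

The relations between mutual information and minimum mean-squared error (MMSE)~\cite{GSV,PV} have been the main tool for this problem. Lozano \emph{et al.}~\cite{LTV} used them to derive mercury/waterfilling, the optimal power allocation for parallel channels. P\'erez-Cruz \emph{et al.}~\cite{PRV} showed that a precoder which does not diagonalize the channel can do better. The left singular vectors and the powers of a precoder are now well understood, but the choice of the rotation is a non-convex problem that is treated numerically~\cite{PPprec,Lamarca,Xiao,Zeng,Survey}. For fading channels, Rodrigues~\cite{Rodrigues} found the order at which the rate of a fixed constellation approaches its limit at high SNR, bounded the leading constant, and designed precoders from those bounds. Rotations that spread each symbol over many fades raise this order~\cite{BV}. Two basic questions remain.

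The first is how much linear precoding can achieve at a given SNR. For a \emph{random} unitary precoder, the replica method predicts the rate~\cite{TUK,TCVS}. The prediction has been proved for Gaussian matrices~\cite{RP,BMDK}, for certain products of matrices~\cite{BMMK}, and for narrow spectra~\cite{LFSW}, and it underlies recent waveform proposals~\cite{RM}. It says nothing about a precoder that is optimized for the constellation, the fading law and the SNR. To our knowledge, no tight converse over all precoders was known.

The second is whether a rotation can ever be worse than diagonalization. For channels with intersymbol interference (ISI), Franceschini \emph{et al.}~\cite{FPFR} conjectured that single-carrier modulation always achieves at least the rate of OFDM with the same i.i.d.\ symbols. Carmon \emph{et al.}~\cite{CSW} bounded the OFDM rate in terms of the Shamai--Laroia approximation to the single-carrier rate. That approximation is not a lower bound in general~\cite{CS}, so the conjecture was left open. For uncoded error rates with linear receivers, the extremal precoders are known~\cite{LP}.

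This paper answers the second question in general, and the first for a large class of fading channels.

\subsection{Contributions}

Let $I_X(s)$ be the mutual information of the constellation on the scalar Gaussian channel with SNR $s$. Define
\begin{align}
\psi(D)&=\sup_{s\ge0}\big\{I_X(s)-\log(1+Ds)\big\}, \label{psi}\\
C^\star(\snr)&=\inf_{0<D\le1}\big\{n_t\,\psi(D)+C_G(D\cdot\snr)\big\}. \label{cstar}
\end{align}
The constellation enters \eqref{cstar} only through $\psi$, and the channel only through \eqref{telatar}.

\begin{itemize}
\item \emph{The best precoder.} The optimal rate equals $C^\star$ for one transmit antenna, and for identically distributed parallel subchannels, whenever the gains are independent or positively dependent (Theorem~\ref{th:capacity}). The main new ingredient is the converse, Theorem~\ref{th:upper}. It holds in every dimension and bounds the rate of an arbitrary input under fading in terms of its rates without fading.

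\item \emph{The worst precoder.} For every matrix $\A$ and i.i.d.\ inputs, $\MI(\x;\A\x+\z)\ge\sum_jI_X(\lambda_j(\A^\dag\A))$. For non-Gaussian inputs, equality holds only when $\A^\dag\A$ is diagonal (Theorem~\ref{th:lower}). The conjecture of~\cite{FPFR} follows (Theorem~\ref{th:isi}).

\item \emph{Several transmit antennas.} The rate $C^\star$ is achievable on every ergodic fading channel. On the i.i.d.\ Rayleigh channel it is optimal to within $\mathcal{O}(n_t^{-1/2})$ per antenna, and it has the optimal high-SNR exponent (Theorems~\ref{th:mimo} and~\ref{th:high}). With two transmit antennas and one receive antenna, a long rotation followed by the Alamouti code is optimal among rate-one linear space-time codes (Theorem~\ref{th:alamouti}).
\end{itemize}

\subsection{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:char} states the general results. Sections~\ref{sec:canonical} and~\ref{sec:other} apply them to the i.i.d.\ Rayleigh channel and to other channels. Section~\ref{sec:designs} treats precoder and space-time code design, and Section~\ref{sec:concl} lists what remains open. The appendices prove the results of Section~\ref{sec:char}.

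\subsection{Notation}

Vectors and matrices are boldface, $\dag$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or Frobenius norm. The $j$th unit vector is $\e_j$ and the all-ones vector is $\mathbf{1}$. Logarithms are natural. Noise vectors $\z\sim\mathcal{CN}(\mathbf{0},\Id)$ are independent of everything else. For laws on $[0,\infty)$, the Wasserstein distance is $\rho(\mu,\nu)=\int_0^\infty|\mu((t,\infty))-\nu((t,\infty))|\,dt$.

\section{System Model}\label{sec:model}

Let $X$ be a complex random variable with zero mean and unit variance. We write $I_X(s)=\MI(X;\sqrt{s}X+z)$, and $\mmse(s)$ for the MMSE of $X$ on this channel. Then $I_X'=\mmse$, and $I_X$ is concave~\cite{GSV}. The vector $\x$ always has i.i.d.\ entries distributed as $X$.

The channel has $n_t$ transmit and $n_r$ receive antennas:
\begin{equation}
\y_\tau=\sqrt{\snr/n_t}\;\HH_\tau\vv_\tau+\z_\tau,\qquad \tau=1,\dots,T. \label{model}
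\end{equation}
The matrices $\HH_\tau$ are identically distributed and independent of the input, with $\E\,\tr(\HH_\tau^\dag\HH_\tau)=n_tn_r$. They are known to the receiver only. The sequence is either stationary and ergodic, or \emph{block fading}: constant on blocks whose fixed length divides $T$, and independent across blocks. Put $\W_\tau=(\snr/n_t)\HH_\tau^\dag\HH_\tau$. Let $\mu$ be the law of a uniformly chosen eigenvalue of $\W_\tau$. Its mean is $\bar\lambda=n_r\snr/n_t$.

A precoder of length $T$ is an $n\times n$ matrix $\PP$, where $n=n_tT$, with $\tr(\PP\PP^\dag)\le n$. The stacked transmit vector is $(\vv_1;\dots;\vv_T)=\PP\x$. The precoder may depend on the laws of $X$ and of the fading, and on $\snr$. It need not be unitary or invertible. Its rate, and the \emph{constrained capacity with linear precoding}, are
\begin{equation}
R(\PP)=\frac1T\,\MI(\x;\y_1,\dots,\y_T\,|\,\HH_1,\dots,\HH_T),\qquad C_X(\snr)=\sup_{T,\PP}R(\PP).
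\end{equation}
The precoding problem of~\cite{Rodrigues} is the case $T=1$. In this notation $C^\star=n_t\Psi(\mu)$, where
\begin{equation}
\Psi(\mu)=\inf_{0<D\le1}\Big\{\psi(D)+\int\log(1+D\lambda)\,\mu(d\lambda)\Big\}.
\end{equation}
Since $I_X(s)\le\log(1+s)$, we have $0\le\psi(D)\le\log(1/D)$.

\section{Characterization of the Constrained Capacity}\label{sec:char}

We first collect the properties of the Gaussian channel that we need. We then give a lower bound, an upper bound, and the capacity theorem.

Let $\vv$ be an input with finite second moment, and let $S$ be side information at the receiver, possibly constant. For $\W\succeq\mathbf{0}$ put $\cI_\vv(\W)=\MI(\vv;\y|S)$, where $\y=\W^{1/2}\vv+\z$. A channel with matrix $\A$ has mutual information $\cI_\vv(\A^\dag\A)$. The function $\cI_\vv$ is continuous, non-decreasing and concave. On $\W\succ\mathbf{0}$ it is continuously differentiable, and it is smooth there if $\vv$ is bounded. Its derivatives in a Hermitian direction $\mathbf{\Delta}$ are
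\begin{equation}
\partial_{\mathbf{\Delta}}\cI_\vv=\E\,[\bd^\dag\mathbf{\Delta}\bd],\qquad
\partial^2_{\mathbf{\Delta}}\cI_\vv=-2\,\E\big[(\Re\,\bd^\dag\mathbf{\Delta}\bd')^2\big]. \label{derivs}
\end{equation}
Here $\bd=\vv-\E[\vv|\y,S]$, and $\bd'$ is a conditionally independent copy of $\bd$ given $(\y,S)$. These facts are from~\cite{PV,PPhess,Lamarca,RPD}; the complex case is the real case with noise variance $1/2$. We use the second derivative only for bounded inputs. For i.i.d.\ inputs, revealing all symbols but one gives the matched-filter bound
\begin{equation}
\cI_\x(\W)\le\sum_i\MI\big(x_i;\y\,|\,(x_k)_{k\ne i}\big)=\sum_iI_X(W_{ii}). \label{mf}
\end{equation}

Let $m_j(\g)=\E|d_j|^2$ be the MMSE of $v_j$ when $\W=\diag(\g)$. For $\delta\ge0$ define $\phi_\delta(m)=m/(1+\delta m)$. This function is concave and strictly increasing on $[0,\infty)$, and
\begin{equation}
\phi_\delta\Big(\frac{D}{1+Ds}\Big)=\frac{D}{1+D(s+\delta)}. \label{flow}
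\end{equation}
The next two lemmas are forms of the single-crossing property~\cite{GWSV,Bustin} and of Costa's concavity of entropy power~\cite{Costa}.

\begin{lemma}\label{le:cross}
The function $m_j$ is non-increasing in every coordinate, and $m_j(\g+\delta\e_j)\le\phi_\delta(m_j(\g))$.
\end{lemma}

\begin{lemma}\label{le:dual}
For every $s\ge0$,
\begin{equation}
I_X(s)=\min_{0<D\le1}\{\psi(D)+\log(1+Ds)\},
\end{equation}
and the minimum is attained at $D(s)=\mmse(s)/(1-s\,\mmse(s))$.
\end{lemma}

\begin{IEEEproof}
Both lemmas are proved in Appendix A.
\end{IEEEproof}

The first theorem identifies the worst channel with given eigenvalues.

\begin{theorem}\label{th:lower}
Let $\W\succeq\mathbf{0}$ have eigenvalues $\lambda_1,\dots,\lambda_n$. Then
\begin{equation}
\cI_\x(\W)\ \ge\ \sum_{j=1}^nI_X(\lambda_j). \label{trace}
\end{equation}
If $(\Re X,\Im X)$ is not a Gaussian vector, equality holds if and only if $\W$ is diagonal.
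\end{theorem}

\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

When $\W$ is a multiple of a projection, \eqref{trace} is the entropy inequality of Zamir and Feder~\cite{ZF} for the noisy symbols. The comparison of MMSEs in our proof is in the spirit of~\cite{GSVepi}. Averaging \eqref{trace} shows that every unitary precoder has rate at least $n_t\int I_X\,d\mu$, on every fading channel.

For the upper bound we need a condition on the fading. We call gains $\lambda_1,\dots,\lambda_n$ \emph{positively dependent} if, for each $j$, the conditional law of $(\lambda_k)_{k\ne j}$ given $\lambda_j=t$ has a version that is stochastically non-decreasing in $t$. That is, the conditional mean of every bounded, coordinatewise non-decreasing function is non-decreasing in $t$. This is the positive regression dependence of~\cite{BY}. It includes independent gains.

\begin{theorem}\label{th:upper}
Let $\vv\in\mathbb{C}^n$ be any input with finite second moment, and let $S$ be any side information. Let $\lambda_1,\dots,\lambda_n\ge0$ be positively dependent and independent of $(\vv,S)$, with a common law $\mu$ of finite mean. Then, for every $D>0$,
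\begin{equation}
\frac1n\,\E\,\cI_\vv\big(\diag(\lambda_1,\dots,\lambda_n)\big)-\int\log(1+D\lambda)\,\mu(d\lambda)
\ \le\ \sup_{s\ge0}\Big\{\frac1n\cI_\vv(s\Id)-\log(1+Ds)\Big\}. \label{upper}
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

In words, the advantage of an input over the Gaussian input of power $D$ is never larger under fading than at the most favorable constant SNR. The input may be a precoded constellation, a multidimensional constellation or a codeword.

For achievability we use a random rotation.

\begin{lemma}\label{le:haar}
Let $X$ be bounded and let $\mu$ have finite mean. Along a sequence $n\to\infty$, let $\W^{(n)}\succeq\mathbf{0}$ be random $n\times n$ matrices whose empirical eigenvalue laws $\mu_n$ satisfy $\E\rho(\mu_n,\mu)\to0$. If $\U$ is an independent Haar unitary matrix, then
\begin{equation}
\liminf_{n\to\infty}\frac1n\,\E\,\cI_\x(\U^\dag\W^{(n)}\U)\ \ge\ \Psi(\mu).
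\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

The value $\Psi(\mu)$ is the replica prediction of~\cite{TUK,TCVS} in different variables. We include a proof because~\cite{BMMK,LFSW} do not cover general spectra. We can now state the main result.

\begin{theorem}\label{th:capacity}
Let $X$ be bounded.
\begin{enumerate}
\item[(i)] For every channel of Section~\ref{sec:model}, $C_X(\snr)\ge C^\star(\snr)$.
\item[(ii)] Suppose that the matrices $\W_\tau$ are diagonal and that, for every $T$, their $n_tT$ diagonal entries are identically distributed and positively dependent. Then, for every $\snr$,
\begin{equation}
C_X(\snr)=\inf_{0<D\le1}\big\{n_t\,\psi(D)+C_G(D\cdot\snr)\big\}. \label{main}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

Under the hypothesis of (ii), every unitary precoder $\U$ of every length therefore satisfies
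\begin{equation}
\int I_X\,d\mu\ \le\ \frac{R(\U)}{n_t}\ \le\ \Psi(\mu),
\end{equation}
and neither bound can be improved.

For a finite constellation, $s\,\mmse(s)\to0$~\cite{LTV}, so $D(s)$ takes every value in $(0,1]$. Lemma~\ref{le:dual} then gives the equivalent form
\begin{equation}
\Psi(\mu)=\inf_{s\ge0}\Big\{I_X(s)+\int\log\big(1+\mmse(s)(\lambda-s)\big)\,\mu(d\lambda)\Big\}.
\end{equation}
An optimization over matrices of unbounded size is thus reduced to a search over one scalar.

\section{The Canonical i.i.d.\ Rayleigh Fading Channel}\label{sec:canonical}

In this section $\HH_\tau$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, with block fading of any fixed block length, including one. For $n_t=1$, Theorem~\ref{th:capacity}(ii) applies and gives
\begin{equation}
C_X(\snr)=\inf_{0<D\le1}\Big\{\psi(D)+\int_0^\infty\log(1+D\,\snr\,t)\,\frac{t^{n_r-1}e^{-t}}{(n_r-1)!}\,dt\Big\}.
\end{equation}
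For $n_t\ge2$ the eigenvalues of $\W_\tau$ repel each other, and Theorem~\ref{th:upper} does not apply directly. We compare them with independent eigenvalues.

\begin{theorem}\label{th:mimo}
For bounded $X$ and all $n_t$, $n_r$ and $\snr$,
\begin{equation}
0\ \le\ \frac{C_X(\snr)-C^\star(\snr)}{n_t}\ \le\ \frac{2+\log(1+n_r\snr/n_t)}{\sqrt{2n_t}}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The left inequality is Theorem~\ref{th:capacity}(i). Fix a precoder $\PP$. By unitary invariance we may write $\W_\tau=\V_\tau^\dag\La_\tau\V_\tau$, where $\La_\tau$ holds the sorted eigenvalues and $\V_\tau$ is an independent Haar matrix. For each fading block, draw $n_t$ independent samples from $\mu$ and sort them into a diagonal matrix $\La'_\tau$. Let $R'$ be the rate of $\PP$ when $\La'_\tau$ replaces $\La_\tau$.

Sorting does not change the law of $\V_\tau^\dag\La'_\tau\V_\tau$, so $R'$ can be computed with unsorted samples. Any two of these gains are either equal or come from independent samples, so they are positively dependent. Apply Theorem~\ref{th:upper} to the input $(\V_\tau\vv_\tau)_\tau$ with $S=(\V_\tau)_\tau$. At constant SNR $s$ this input has mutual information $\cI_\x(s\PP^\dag\PP)$, which is at most $nI_X(s)$ by \eqref{mf} and concavity. Hence $R'\le C^\star$.

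Every entry of $\V_\tau\vv_\tau$ has power $p_\tau=\E\|\vv_\tau\|^2/n_t$, and $\sum_\tau p_\tau\le T$. When its gain is $t$, its MMSE is at most $p_\tau/(1+p_\tau t)$. Let $N_\tau(t)$ and $N'_\tau(t)$ count the diagonal entries of $\La_\tau$ and $\La'_\tau$ above $t$. Changing the sorted gains one at a time and using \eqref{derivs},
\begin{equation}
R(\PP)-R'\le\frac1T\sum_\tau\int_0^\infty\E\big(N_\tau(t)-N'_\tau(t)\big)_+\frac{p_\tau\,dt}{1+p_\tau t}
\le\int_0^\infty\E\big(N_1(t)-N'_1(t)\big)_+\frac{dt}{1+t},
\end{equation}
where the second step uses concavity in $p_\tau$.

Both counts have mean $n_tq(t)$, where $q(t)=\mu((t,\infty))\le\min(1,\bar\lambda/t)$. Each has variance at most its mean. For $N'_1$ this holds because it is binomial. For $N_1$ it holds because the nonzero Wishart eigenvalues form a determinantal process with a symmetric kernel $k$ (the Laguerre kernel, see~\cite{Telatar}), so that $\Var\,N_1(t)=\E N_1(t)-\iint_{(t,\infty)^2}k^2$. Therefore
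\[
\E(N_1-N_1')_+=\tfrac12\E|N_1-N_1'|\le\sqrt{n_tq(t)/2}.
\]
Splitting the integral at $\bar\lambda$ gives $\int_0^\infty\sqrt{q(t)}\,dt/(1+t)\le\log(1+\bar\lambda)+2$.
\end{IEEEproof}

Let $n_t,n_r\to\infty$ at a fixed ratio and a fixed $\snr$. Since $\Psi$ is $1$-Lipschitz for $\rho$, the theorem shows that $C_X/n_t$ converges to the value of $\Psi$ at the scaled Mar\v{c}enko--Pastur law. By Lemma~\ref{le:haar}, applied to a single channel matrix, unprecoded transmission reaches the same limit. Thus no linear space-time precoder of any length increases the limiting rate per antenna.

With few antennas, precoding has a large effect. Without it, the gap to the maximal rate decays as $\snr^{-n_r}$~\cite{Rodrigues}. With it, the decay is exponential, and the loss in dB relative to an unfaded channel vanishes.

\begin{theorem}\label{th:high}
Let $X$ be uniform on $M\ge2$ points with minimum distance $d_{\min}$. For every $\eta\in(0,1)$ and all sufficiently large $\snr$,
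\begin{equation}
n_tI_X\big((1-\eta)\bar\lambda\big)\le C^\star(\snr)\le C_X(\snr)\le n_tI_X(\bar\lambda). \label{high}
\end{equation}
Consequently,
\begin{equation}
\lim_{\snr\to\infty}-\frac{\log\big(n_t\log M-C_X(\snr)\big)}{\snr}=\frac{n_r\,d_{\min}^2}{4n_t}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The last inequality in \eqref{high} follows from \eqref{mf}, Jensen's inequality and $\E\W_\tau=\bar\lambda\Id$. For the first, let $c(u)=\int\log(1+u\lambda/\bar\lambda)\,\mu(d\lambda)$. This increasing, unbounded function does not depend on $\snr$, and $c'(0)=1$. We must bound $\psi(D)+c(D\bar\lambda)$ from below.

Choose $u_0>0$ such that $c(u)\ge(1-\eta)u$ on $[0,u_0]$. As $D\downarrow0$, $\psi(D)$ increases to $\log M$, so there is $D_0>0$ with $\psi(D_0)\ge\log M-c(u_0)$. If $D\bar\lambda\le u_0$, the sum is at least $\psi(D)+\log(1+D(1-\eta)\bar\lambda)\ge I_X((1-\eta)\bar\lambda)$. If $D\bar\lambda>u_0$ and $D\le D_0$, it is at least $\log M$. If $D>D_0$, it is at least $c(D_0\bar\lambda)$, which exceeds $\log M$ for large $\snr$. This proves \eqref{high}. The limit follows from $-s^{-1}\log(\log M-I_X(s))\to d_{\min}^2/4$, a consequence of~\cite[Lemma 2]{Rodrigues}.
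\end{IEEEproof}

\section{Other Channels}\label{sec:other}

\subsection{Ricean and Correlated Fading}

With one transmit antenna, $\W_\tau$ is the scalar $\snr\|\HH_\tau\|^2$. Hence \eqref{main} holds for block fading with any law. This includes Ricean and Nakagami fading with arbitrary receive correlation. It also holds for a bank of independent, identically distributed block-fading subchannels.

Memory in time is allowed too. Consider stationary Gauss--Markov Rayleigh fading, $\h_{\tau+1}=\alpha\h_\tau+\sqrt{1-|\alpha|^2}\,\mathbf{w}_\tau$, with $|\alpha|<1$ and i.i.d.\ $\mathbf{w}_\tau\sim\mathcal{CN}(\mathbf{0},\Id)$. The gains $\|\h_\tau\|^2$ form a reversible Markov chain. Its transition law is a scaled noncentral chi-square law, which is stochastically increasing in the current state. Running the chain forward and backward from time $j$ under a monotone coupling shows that the gains are positively dependent. So \eqref{main} holds, and $C_X$ does not depend on $\alpha$.

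Some condition on the dependence is necessary in Theorem~\ref{th:upper}.

\begin{example}
Let $\vv=(G,G)$ with $G\sim\mathcal{CN}(0,1)$. Let the gains be $(2,0)$ or $(0,2)$ with equal probability, and take $D=1/2$. The left side of \eqref{upper} is $\frac12\log\frac32$. The supremum on the right is attained at $s=1$ and equals $\frac12\log\frac43$, which is smaller.
\end{example}

\subsection{Channels with Intersymbol Interference}

Consider $y_\tau=\sum_{l=0}^{L-1}h_lx_{\tau-l}+z_\tau$, with frequency response $h(\theta)=\sum_lh_le^{-il\theta}$. With i.i.d.\ symbols, the single-carrier and OFDM rates are~\cite{CSW}
\begin{equation}
I_{\rm SC}=\lim_{n\to\infty}\frac1n\MI(x_1,\dots,x_n;y_1,\dots,y_n),\qquad
I_{\rm OFDM}=\frac1{2\pi}\int_{-\pi}^{\pi}I_X\big(|h(\theta)|^2\big)\,d\theta .
\end{equation}

\begin{theorem}\label{th:isi}
For every impulse response $h_0,\dots,h_{L-1}$ and every $X$, we have $I_{\rm SC}\ge I_{\rm OFDM}$.
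\end{theorem}

\begin{IEEEproof}
Keep only the outputs $y_L,\dots,y_n$. They equal $\A_n\x+\z$ with $\x=(x_1,\dots,x_n)$, and $\A_n\A_n^\dag$ is the Toeplitz matrix of order $n-L+1$ with symbol $|h(\theta)|^2$. By Theorem~\ref{th:lower} and $I_X(0)=0$, the mutual information is at least the sum of $I_X$ over the eigenvalues of this Toeplitz matrix. Since $I_X$ is continuous, Szeg\H{o}'s theorem~\cite{Gray} shows that this sum divided by $n$ tends to $I_{\rm OFDM}$.
\end{IEEEproof}

The inequality holds for each channel realization. It therefore orders the ergodic rates and the outage probabilities under every multipath fading law.

\section{Designs}\label{sec:designs}

\subsection{Precoding}

Suppose first that the transmitter knows a fixed channel $\W$. Let $\PP_0$ diagonalize it, so that $\La=\PP_0^\dag\W\PP_0$ is diagonal, with any power allocation. For every unitary $\U$, the precoder $\PP_0\U$ uses the same power. By Theorem~\ref{th:lower} its rate is at least that of $\PP_0$. For non-Gaussian $X$ the rate is strictly larger unless $\U^\dag\La\U$ is diagonal. Thus diagonalization with mercury/waterfilling can be an optimal linear precoder only when all streams are received at the same SNR.

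Suppose next that the transmitter knows only the fading law, and that Theorem~\ref{th:capacity}(ii) applies. For a Haar matrix $\U$, the deficit $C_X-R(\U)$ is non-negative, and its mean tends to zero as $T\to\infty$. By Markov's inequality, most long unitary precoders are nearly optimal. Tuning the precoder to the constellation, the fading law or the SNR gives no gain in this limit.

\subsection{Space-Time Coding}

Consider the channel of Section~\ref{sec:canonical} with $n_t=2$, $n_r=1$ and an even block length. A linear dispersion code~\cite{HH} of rate at most one is a real-linear map from at most $T$ symbols to $(\vv_1,\dots,\vv_T)$, with $\sum_\tau\E\|\vv_\tau\|^2\le2T$. It may conjugate symbols and span any number of fading blocks.

\begin{theorem}\label{th:alamouti}
Let $X$ be bounded, with a law invariant under rotation by $2\pi/q$ for some integer $q\ge3$, as for $q$-PSK and square QAM. The supremum of the mutual information per channel use over all such codes is
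\begin{equation}
\inf_{0<D\le1}\Big\{\psi(D)+\E\log\Big(1+\frac{D\,\snr\,\|\HH_1\|^2}{2}\Big)\Big\}.
\end{equation}
It is approached by a long unitary precoder followed by the Alamouti code.
\end{theorem}

\begin{IEEEproof}
The Alamouti code~\cite{Alamouti} turns the channel into a scalar block-fading channel with gains $\lambda_\tau=\snr\|\HH_\tau\|^2/2$. Achievability follows from Theorem~\ref{th:capacity}(i).

For the converse, write $y_\tau=\sqrt{\lambda_\tau}\,u_\tau+z_\tau$ with $u_\tau=\HH_\tau\vv_\tau/\|\HH_\tau\|$. The directions $S=(\HH_\tau/\|\HH_\tau\|)_\tau$ are isotropic and independent of the gains. In particular, $\E\|\uu\|^2\le T$. Given $S$, we have $\uu=\sum_i\A_ix_i$, where $\A_i$ is a real matrix acting on $x_i\in\mathbb{R}^2$. By the symmetry of $X$, the $i$th term has power $p_i=\frac12\tr(\A_i^{\sf T}\A_i)$, so $\sum_i\E p_i\le T$.

The mutual information $\MI(x_i;\sqrt s\A_ix_i+\z)$ is concave in the $2\times2$ matrix $\A_i^{\sf T}\A_i$~\cite{Lamarca,RPD}. It is invariant under conjugation of this matrix by the $q$ rotations, and the average of the $q$ conjugates is $p_i\Id$. Hence it is at most $I_X(sp_i)$. As in \eqref{mf}, we get $\cI_\uu(s\Id)\le\sum_i\E I_X(sp_i)\le T\,I_X(s)$. Theorem~\ref{th:upper} completes the proof.
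\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

We have described both extremes of linear precoding with arbitrary inputs, at every SNR.
\begin{itemize}
\item Among channels with given eigenvalues, the diagonal one is the worst for i.i.d.\ inputs. In particular, OFDM never outperforms single-carrier modulation with the same symbols.
\item Over identically distributed, positively dependent scalar fades, the optimal rate of linear precoding is given by \eqref{main}, and long random rotations approach it.
\end{itemize}
We have not found the exact optimum for the i.i.d.\ Rayleigh channel with a fixed $n_t\ge2$ at finite SNR, apart from Theorem~\ref{th:alamouti}. The bound in Theorem~\ref{th:mimo} is informative only for large arrays. The exact optimum is also open when the transmitter knows the channel, and when the precoder carries more symbols than there are transmit dimensions.

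\section*{Appendix A\\Proofs of Lemmas \ref{le:cross} and \ref{le:dual}}

Raising $g_j$ by $\delta$ is equivalent, by sufficiency, to adding an observation $\sqrt\delta\,v_j+z'$ with independent noise. An extra observation cannot increase any MMSE. From this one the receiver can form $\sqrt\delta\,d_j+z'$, where $d_j$ is the previous error. The best linear estimate of $d_j$ from that quantity has mean-squared error $\phi_\delta(\E|d_j|^2)$. This proves Lemma~\ref{le:cross}.

Since $0<\mmse(s)\le1/(1+s)$, the number $D=D(s)$ lies in $(0,1]$, and $D/(1+Ds)=\mmse(s)$. Lemma~\ref{le:cross} and \eqref{flow} give $\mmse(t)\le D/(1+Dt)$ for $t>s$. Because $\phi_{s-t}$ is strictly increasing, they also give $\mmse(t)\ge D/(1+Dt)$ for $t<s$. Hence $t=s$ maximizes $I_X(t)-\log(1+Dt)$, that is, $I_X(s)=\psi(D)+\log(1+Ds)$. For every other $D$, the right side is at least $I_X(s)$ by \eqref{psi}. This proves Lemma~\ref{le:dual}.

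\section*{Appendix B\\Proof of Theorem \ref{th:lower}}

Write $\W=\V^\dag\diag(\lambda_1,\dots,\lambda_n)\V$ with $\V$ unitary, and take $\vv=\V\x$. We raise the gains together from zero and stop each at its final value: $g_j(t)=\min(\lambda_j,t)$. Between consecutive eigenvalues, apply the I-MMSE identity to the coordinates still rising, conditionally on the other outputs. This gives
\begin{equation}
\cI_\x(\W)=\int_0^\infty\sum_{j:\lambda_j>t}m_j(\g(t))\,dt .
\end{equation}
Since $\g(t)\le t\mathbf{1}$, Lemma~\ref{le:cross} gives $m_j(\g(t))\ge m_j(t\mathbf{1})$. When all gains equal $t$, the output is equivalent to $\sqrt t\,\x+\z$. The errors in estimating the $x_i$ are then independent with zero mean, so their covariance matrix is $\mmse(t)\Id$. Rotation by $\V$ preserves this matrix, and so $m_j(t\mathbf{1})=\mmse(t)$. Therefore
\[
\cI_\x(\W)\ge\sum_j\int_0^{\lambda_j}\mmse(t)\,dt=\sum_jI_X(\lambda_j).
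\]

Equality clearly holds for diagonal $\W$. Conversely, suppose that equality holds and that $X$ is not Gaussian. Between any two consecutive distinct eigenvalues there is then a $t$ such that $m_j(\g(t))=m_j(t\mathbf{1})$ whenever $\lambda_j>t$. Let $\mathbf{\Pi}$ be the spectral projection of $\W$ onto the eigenvalues above $t$. It suffices to show that each such $\mathbf{\Pi}$ is diagonal.

Let $\y=\sqrt t\,\x+\z$. The output with gains $\g(t)$ can be realized as $(\mathbf{\Pi}\y,\y')$. Here $\y'$ is obtained by scaling each coordinate $(\V\y)_j$ with $\lambda_j<t$ by $\sqrt{\lambda_j/t}$, and adding independent Gaussian noise of variance $1-\lambda_j/t>0$. Equality of the MMSEs forces $\mathbf{\Pi}\,\E[\x|\y]$ to be almost surely a function of $(\mathbf{\Pi}\y,\y')$. The pair $(\y,\y')$ has a positive density. By Fubini's theorem and continuity, $\mathbf{\Pi}\,\E[\x|\y]$ therefore depends only on $\mathbf{\Pi}\y$.

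Now $\E[x_i|\y]=f(y_i)$ for a smooth function $f$. Let $J(w)$ be its derivative at $w$, a real-linear map of $\mathbb{C}$. We have shown that
\begin{equation}
\mathbf{\Pi}\;\diag\big(J(y_1),\dots,J(y_n)\big)\,(\Id-\mathbf{\Pi})=\mathbf{0}\qquad\text{for all }\y. \label{jac}
\end{equation}
The log-density of $\sqrt tX+z$ has gradient $2(\sqrt tf(w)-w)$. If $J$ were constant, this log-density would be quadratic and $X$ would be Gaussian. So there are $w,w'$ with $\Xi=J(w)-J(w')\ne0$. Subtract two instances of \eqref{jac} that differ only in $y_i$. We obtain
\[
\Xi\big(\e_i^\dag(\Id-\mathbf{\Pi})\boldsymbol{\xi}\big)\cdot\mathbf{\Pi}\e_i=\mathbf{0}\qquad\text{for all }\boldsymbol{\xi}\in\mathbb{C}^n.
\]
If $(\Id-\mathbf{\Pi})\e_i\ne\mathbf{0}$, the argument of $\Xi$ ranges over all of $\mathbb{C}$, and so $\mathbf{\Pi}\e_i=\mathbf{0}$. Thus every $\e_i$ is an eigenvector of $\mathbf{\Pi}$, as required.

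\section*{Appendix C\\Proof of Theorem \ref{th:upper}}

We place the fading law in a two-parameter family that contains the constant gains, and show that the left side of \eqref{upper} is largest at constant gains. The argument is a maximum principle of the kind used in the Hamilton--Jacobi approach to inference~\cite{Mourrat,CMX}.

\emph{Step 1: the family.} Fix $\alpha,B,\epsilon>0$, and let $\omega(t)=\min(t/B,1)$. For $\alpha\le a\le b\le\alpha+B$, put $g(t)=a+(b-a)\omega(t)$ and $\g=(g(\lambda_1),\dots,g(\lambda_n))$. Define
\[
Q(a,b)=\frac1n\E\,\cI_\vv(\diag(\g))-\int\log\big(1+Dg(t)\big)\,\mu(dt).
\]
Using the versions of the conditional laws from the definition of positive dependence, let
\[
\bar m(t)=\frac1n\sum_{j=1}^n\E[m_j(\g)\,|\,\lambda_j=t],\qquad r(t)=\bar m(t)-\frac{D}{1+Dg(t)}.
\]
The $m_j$ are bounded, so we may differentiate under the expectation. By \eqref{derivs}, and because all gains have law $\mu$,
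\begin{equation}
\partial_aQ=\int(1-\omega)\,r\,d\mu,\qquad\partial_bQ=\int\omega\,r\,d\mu. \label{dQ}
\end{equation}

\emph{Step 2: $r$ changes sign at most once.} Let $t<t'$ and $\delta=g(t')-g(t)\ge0$. Write $m_j(s;\g_{-j})$ for the MMSE of $v_j$ when its own gain is $s$ and the other gains are $\g_{-j}$. By Lemma~\ref{le:cross}, this is non-increasing in each $\lambda_k$ with $k\ne j$. Hence
\begin{align*}
\E[m_j(g(t');\g_{-j})\,|\,\lambda_j=t']&\le\E[m_j(g(t');\g_{-j})\,|\,\lambda_j=t]\\
&\le\E[\phi_\delta(m_j(g(t);\g_{-j}))\,|\,\lambda_j=t].
\end{align*}
The first step is positive dependence, and the second is Lemma~\ref{le:cross}. Averaging over $j$ and applying Jensen's inequality gives $\bar m(t')\le\phi_\delta(\bar m(t))$. By \eqref{flow}, $r(t)\le0$ therefore implies $r(t')\le0$.

Let $t_0=\inf\{t:r(t)\le0\}$ and $\omega_0=\omega(t_0)$, with $\omega_0=1$ if the set is empty. Then $(\omega-\omega_0)\,r\le0$ everywhere, and \eqref{dQ} yields
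\begin{equation}
(1-\omega_0)\,\partial_bQ-\omega_0\,\partial_aQ\le0. \label{sub}
\end{equation}

\emph{Step 3: the maximum.} Let $(a,b)$ maximize $Q(a,b)-\epsilon(b-a)$ over the closed triangle, and suppose that $a<b$. We may then increase $a$ or decrease $b$, so $\partial_aQ\le-\epsilon$ and $\partial_bQ\ge\epsilon$. The left side of \eqref{sub} is then at least $\epsilon$, a contradiction. Hence $a=b$.

Let $\Gamma$ be the right side of \eqref{upper}. Since $Q(s,s)\le\Gamma$, we obtain $Q(\alpha,\alpha+B)\le\Gamma+\epsilon B$. At this point of the triangle, $g(t)=\alpha+\min(t,B)$. Letting $\epsilon\to0$ and using monotonicity,
\[
\frac1n\E\,\cI_\vv\big(\diag(\min(\lambda_j,B))_j\big)\le\Gamma+\int\log\big(1+D(\alpha+t)\big)\,\mu(dt).
\]
Now let $\alpha\to0$ by dominated convergence, and $B\to\infty$ by monotone convergence.

\section*{Appendix D\\Proof of Lemma \ref{le:haar}}

We show that, under a Haar rotation, the inequality of Lemma~\ref{le:cross} becomes an equality in the limit. We then reverse the maximum principle. Deriving identities from Haar invariance is a standard device in random matrix theory~\cite{Pastur}. So is, in statistical inference, the passage from concentration of a free energy to concentration of its derivative~\cite{BM}.

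\emph{Step 1: spectra with $K$ values.} Fix $K$. Split $\{1,\dots,n\}$ into blocks $\mathcal{B}_1,\dots,\mathcal{B}_K$ of sizes $n_k$, with $n_k/n\to1/K$. For $\la\in(0,\infty)^K$, let $\La$ be diagonal with the value $\lambda_k$ on $\mathcal{B}_k$. Put
\[
\uu=\U\x,\qquad\y=\La^{1/2}\uu+\z,\qquad F_n(\la)=\frac1n\E\,\cI_\x(\U^\dag\La\U).
\]
With $\bd=\uu-\E[\uu|\y,\U]$, define
\[
\mathbf{\Phi}=\E[\bd\bd^\dag|\y,\U],\qquad\mathbf{\Theta}=\E[\bd\bd^{\sf T}|\y,\U],\qquad a_k=\frac1{n_k}\sum_{i\in\mathcal{B}_k}\Phi_{ii}.
\]
The function $F_n$ is concave, and $F_n(s\mathbf{1})=I_X(s)$. Also $\partial_kF_n=(n_k/n)\E a_k$, with $0\le\E a_k\le1$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly to a concave function $F$. We work along such a subsequence. Steps 2--5 prove that
\begin{equation}
F(\la)\ge\Psi(\nu_{\la}), \label{goal}
\end{equation}
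where $\nu_{\la}$ gives mass $1/K$ to each $\lambda_k$. It follows that $\liminf_nF_n(\la)\ge\Psi(\nu_{\la})$.

\emph{Step 2: concentration of the information density.} Let $\A=\La^{1/2}\U$, let $P$ be the law of $\x$, and define
\[
\iota=-\log\int\exp\big(-\|\A(\x-\x')\|^2-2\Re\,\z^\dag\A(\x-\x')\big)\,P(d\x').
\]
Then $\E\iota=nF_n(\la)$. Below, $c$ denotes constants that depend only on upper bounds for $|X|$ and the $\lambda_k$. We claim that $\Var\,\iota\le cn$. By the Efron--Stein inequality~\cite{BLM}, it suffices to bound the expected variance in each of $\z$, $\U$ and $\x$ with the other two fixed.

In $\z$, the function $\iota$ is $c\sqrt n$-Lipschitz, and the Gaussian Poincar\'e inequality gives the bound $cn$.

In $\U$, it is Lipschitz for the Frobenius norm with constant $\ell=c\sqrt n(\sqrt n+\|\z\|)$. An $\ell$-Lipschitz function of a Haar unitary matrix has variance at most $c\ell^2/n$~\cite[Ch.~5]{Meckes}. This has mean at most $cn$.

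In $\x$, write
\[
\iota+\|\z\|^2=\|\A\x+\z\|^2-\log\int\exp\big(2\Re\,(\A\x+\z)^\dag\A\x'-\|\A\x'\|^2\big)\,P(d\x').
\]
This is a difference of two convex functions of $\x$. On the support of $P$, their gradients have norm at most $c(\sqrt n+\|\z\|)$. Let $\x^{(i)}$ be $\x$ with its $i$th entry resampled. For a convex function $f$, the Efron--Stein inequality and the boundedness of $X$ give
\[
\Var f(\x)\le\sum_i\E\big(f(\x)-f(\x^{(i)})\big)_+^2\le c\,\E\|\nabla f(\x)\|^2.
\]
The claim follows.

\emph{Step 3: concentration of $a_k$.} Let $F$ be differentiable at $\la$, and put $p_k=K\partial_kF(\la)$. We show that $a_k\to p_k$ in $L^2$, when $a_k$ is evaluated along any sequence $\la^{(n)}\to\la$.

Regard $\iota$ as a function of $\sigma=\sqrt{\lambda_k}$, with $\x$, $\z$ and $\U$ fixed. Let $\langle\cdot\rangle$ denote the average over $\uu'=\U\x'$, with $\x'$ drawn from the posterior. Let a subscript $k$ denote restriction to $\mathcal{B}_k$. Then
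\[
\iota'=\big\langle2\sigma\|\uu_k-\uu'_k\|^2+2\Re\,\z_k^\dag(\uu_k-\uu'_k)\big\rangle,\qquad\iota''\le2\big\langle\|\uu_k-\uu_k'\|^2\big\rangle\le cn.
\]
Given $(\y,\U)$, the vectors $\uu$ and $\uu'$ are i.i.d., and $\z_k=\y_k-\sigma\uu_k$. Therefore
\begin{equation}
\E[\iota'|\y,\U]=4\sigma n_ka_k-2\sigma n_ka_k=2\sigma n_ka_k. \label{cond}
\end{equation}
For small $h>0$, the bound on $\iota''$ gives
\[
\frac{\iota(\sigma+h)-\iota(\sigma)}{nh}-ch\ \le\ \frac{\iota'(\sigma)}n\ \le\ \frac{\iota(\sigma)-\iota(\sigma-h)}{nh}+ch .
\]
By Step 2, the two quotients converge in $L^2$ to the corresponding quotients of $F$. These tend to $2\sqrt{\lambda_k}\,p_k/K$ as $h\to0$. Hence $\iota'/n$ converges to this constant in $L^2$, and \eqref{cond} gives $a_k\to p_k$ in $L^2$.

\emph{Step 4: an identity for the gradient.} Take $i\in\mathcal{B}_k$ and $j\in\mathcal{B}_l$ with $\delta=\lambda_l-\lambda_k>0$. For $\zeta\in\{1,\sqrt{-1}\}$, put $\mathbf{G}=\zeta\e_i\e_j^\dag-\bar\zeta\e_j\e_i^\dag$ and $\La(\theta)=e^{\theta\mathbf{G}}\La e^{-\theta\mathbf{G}}$. Then
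\[
\La'(0)=\delta(\zeta\e_i\e_j^\dag+\bar\zeta\e_j\e_i^\dag),\qquad\La''(0)=2\delta(\e_i\e_i^\dag-\e_j\e_j^\dag).
\]
By Haar invariance, $\E\,\cI_\x(\U^\dag\La(\theta)\U)$ does not depend on $\theta$. Its second derivative at zero vanishes, and \eqref{derivs} gives
\[
2\delta\,\E[\Phi_{ii}-\Phi_{jj}]=2\delta^2\,\E\big[\big(\Re\,\zeta(\bar d_id'_j+d_j\bar d'_i)\big)^2\big].
\]
Averaging over the two values of $\zeta$ replaces the square by $\frac12|\bar d_id'_j+d_j\bar d'_i|^2$. Given $(\y,\U)$, this has mean $\Phi_{ii}\Phi_{jj}+|\Theta_{ij}|^2$. Averaging also over $i$ and $j$,
\begin{equation}
\E a_k-\E a_l=\delta\Big(\E[a_ka_l]+\frac1{n_kn_l}\sum_{i\in\mathcal{B}_k,\,j\in\mathcal{B}_l}\E|\Theta_{ij}|^2\Big). \label{ward}
\end{equation}

To control the last term, use \eqref{derivs} with $\mathbf{\Delta}=\Id$:
\[
-\frac{d^2}{dt^2}F_n(\la+t\mathbf{1})=\frac1n\E\big[\|\mathbf{\Phi}\|^2+\|\mathbf{\Theta}\|^2\big].
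\]
The first derivative in $t$ lies in $[0,1]$. So there is $t_n\in[0,n^{-1/2}]$ such that $\E\|\mathbf{\Theta}\|^2\le n^{3/2}$ at $\la+t_n\mathbf{1}$. Evaluate \eqref{ward} at these points and use Step 3. At every point where $F$ is differentiable, we get $p_k-p_l=\delta p_kp_l$, that is,
\begin{equation}
p_l=\phi_{\lambda_l-\lambda_k}(p_k)\qquad\text{whenever }\lambda_l>\lambda_k. \label{equal}
\end{equation}
Such points are dense, and a limit of gradients of a concave function is a supergradient. Hence at every $\la\in(0,\infty)^K$ there is a supergradient $\mathbf{p}/K$ of $F$, with $\mathbf{p}\in[0,1]^K$, that satisfies \eqref{equal}.

\emph{Step 5: the minimum.} Fix $0<\alpha<\beta$ and $\eta,\epsilon>0$. By Lemma~\ref{le:dual} and compactness, there are $D_1,\dots,D_J\in(0,1]$ such that the functions $L_j(s)=\psi(D_j)+\log(1+D_js)$ satisfy $\min_jL_j\le I_X+\eta$ on $[\alpha,\beta]$. Put $\bar L_j(\la)=\frac1K\sum_kL_j(\lambda_k)$, and define the smoothed minimum
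\[
G(\la)=-\epsilon\log\sum_{j=1}^Je^{-\bar L_j(\la)/\epsilon}.
\]
Then $\Psi(\nu_{\la})-\epsilon\log J\le G(\la)\le\min_j\bar L_j(\la)$. Its scaled partial derivatives are
\[
q_k=K\partial_kG=\sum_jw_j\,\frac{D_j}{1+D_j\lambda_k},
\]
where the probability weights $w_j$ do not depend on $k$. By \eqref{flow} and Jensen's inequality,
\begin{equation}
q_l\le\phi_{\lambda_l-\lambda_k}(q_k)\qquad\text{whenever }\lambda_l>\lambda_k. \label{less}
\end{equation}

Let $\la$ minimize $F-G+\epsilon\sum_k(\lambda_k-\lambda_{\rm av})^2$ over $[\alpha,\beta]^K$, where $\lambda_{\rm av}$ is the average of the coordinates. Suppose that its coordinates are not all equal. Let $\lambda_k$ be the smallest and $\lambda_l$ the largest, and take $\mathbf{p}$ as in Step 4. We may increase $\lambda_k$ or decrease $\lambda_l$ without leaving the cube. Since $F$ lies below its supporting plane, minimality gives
\[
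\frac{p_k-q_k}{K}+2\epsilon(\lambda_k-\lambda_{\rm av})\ge0,\qquad\frac{p_l-q_l}{K}+2\epsilon(\lambda_l-\lambda_{\rm av})\le0.
\]
So $p_k>q_k$ and $p_l<q_l$. But with $\delta=\lambda_l-\lambda_k$, \eqref{equal} and \eqref{less} give $p_l=\phi_\delta(p_k)>\phi_\delta(q_k)\ge q_l$, a contradiction.

The minimum is therefore attained at a point $s\mathbf{1}$, where it equals $I_X(s)-G(s\mathbf{1})\ge-\eta$. On the whole cube,
\[
F(\la)\ge\Psi(\nu_{\la})-\eta-\epsilon\log J-\epsilon K(\beta-\alpha)^2 .
\]
Letting $\epsilon\to0$ and then $\eta\to0$ proves \eqref{goal}, since $\alpha$ and $\beta$ are arbitrary.

\emph{Step 6: general spectra.} Given $\eta>0$, choose $K$ and $\la\in(0,\infty)^K$ with $\rho(\mu,\nu_{\la})\le\eta$. By Haar invariance, the average over $\U$ of $\cI_\x(\U^\dag\W\U)$ is a symmetric function of the eigenvalues of $\W$. Its partial derivatives lie in $[0,1]$. Matching eigenvalues in sorted order shows that this average, divided by $n$, is $1$-Lipschitz in the empirical eigenvalue law for the distance $\rho$. The functional $\Psi$ is also $1$-Lipschitz, because $D\le1$. Hence
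\[
\liminf_n\frac1n\E\,\cI_\x(\U^\dag\W^{(n)}\U)\ge\liminf_nF_n(\la)-\eta\ge\Psi(\nu_{\la})-\eta\ge\Psi(\mu)-2\eta .
\]
Let $\eta\to0$.

\section*{Appendix E\\Proof of Theorem \ref{th:capacity}}

Let $\W^{(n)}$ be block diagonal with blocks $\W_1,\dots,\W_T$, so that $R(\PP)=\frac1T\E\,\cI_\x(\PP^\dag\W^{(n)}\PP)$.

(i) By the ergodic theorem, $\E|\mu_n((t,\infty))-\mu((t,\infty))|\to0$ for each $t$. This quantity is at most $2\mu((t,\infty))$, which is integrable. Hence $\E\rho(\mu_n,\mu)\to0$, and Lemma~\ref{le:haar} gives $\liminf_T\E_\U R(\U)\ge n_t\Psi(\mu)$. For each $T$, some deterministic unitary matrix does at least as well as this average.

(ii) Let $\PP$ be any precoder, with columns $\mathbf{p}_i$, and let $\vv=\PP\x$. By \eqref{mf}, the concavity of $I_X$ and the power constraint,
\[
\frac1n\cI_\vv(s\Id)=\frac1n\cI_\x(s\PP^\dag\PP)\le\frac1n\sum_iI_X(s\|\mathbf{p}_i\|^2)\le I_X(s).
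\]
The right side of \eqref{upper} is therefore at most $\psi(D)$. Theorem~\ref{th:upper} gives $R(\PP)\le n_t\psi(D)+C_G(D\cdot\snr)$ for every $D$. Together with (i), this proves \eqref{main}.

\end{document}
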